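\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[boxed,lined,noend,algoruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\OPT}{\mbox{\textsc{opt}}}
\newcommand{\DISP}{\textsc{dispersion}}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE Max-sum dispersion problems in fixed dimension}\\[12pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
A basic way of spreading $k$ facilities over $n$ candidate sites is to maximize the sum of their pairwise distances. The complexity of this problem for sites in the plane has been open since the work of Ravi, Rosenkrantz and Tayi (1994), and we determine here the complexity of the Euclidean problem in every fixed dimension. We first show that it is strongly $\NP$-hard from dimension three onwards, so the known approximation schemes cannot be made fully polynomial unless $\mathcal P=\NP$. We then show that the plane behaves differently: for every norm, the problem has an exact linear programming formulation of polynomial size. The resulting algorithm returns an optimal solution in polynomial time provided that sums of distances can be compared, as in the real RAM model. On a Turing machine, it is exact for rectilinear distances, and it solves the Euclidean problem up to an additive error $2^{-L}$ in time polynomial in $L$ and the input size. The algorithm allows the sites to carry convex rewards, whereas arbitrary rewards make the planar problem strongly $\NP$-hard.

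\bigskip
\noindent\hrulefill

\section{Introduction}

Location theory and data analysis both call for selecting a few objects that lie far from each other. We are interested in the case where the objects are points and the spread of a selection is its total pairwise distance. Let $P\subseteq\R^D$ be a set of $n\ge 2$ \emph{sites}, let $d(p,q)=\|p-q\|$ for some norm, and let $k\in[n]=\{1,\dots,n\}$. Each site $p$ may also carry a \emph{reward} $w_p$. Writing $f(S)=\sum_{\{p,q\}\subseteq S}d(p,q)$ and $w(S)=\sum_{p\in S}w_p$, we study the problem
\begin{equation}
\tag{\DISP}
\max_{S\subseteq P,\ |S|=k}\ f(S)+w(S),
\end{equation}
whose optimal value is denoted by $\OPT$. The classical case is $w=0$, known as max-sum dispersion, max-avg dispersion or remote-clique. We call the rewards \emph{convex} if $w_p\le\sum_q\mu_qw_q$ whenever a site $p$ is a convex combination $\sum_q\mu_qq$ of other sites. This includes $w=0$. Two applications show where such rewards come from.

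\begin{example}[Facility dispersion]
A firm opens $k$ outlets that should not compete with each other, or $k$ depots that should not be hit by the same accident \citep{Kuby87}. If some facilities exist already, the reward of a site is the sum of its distances to them. These rewards are convex.
\end{example}

\begin{example}[Result diversification]
A search engine displays $k$ answers that should be both relevant and dissimilar \citep{GS09,BLY12}. The reward of an answer is its relevance, which need not be a convex function of its position.
\end{example}

Max-sum dispersion is $\NP$-hard in general metric spaces, where it has a $2$-approximation \citep{HRT97}. Its geometric versions go back to \citet{RRT94}, who solve it on the line, give an asymptotic $\pi/2$-approximation in the Euclidean plane, and leave the complexity of the planar problem open. \citet{FM04} obtain a polynomial-time approximation scheme (PTAS) for rectilinear distances in fixed dimension, and an exact algorithm for fixed $k$. \citet{CEZ16,CEZ17} give a PTAS for all distances of negative type, which covers Euclidean distances in any dimension. On the negative side, \citet{CEM18} prove $\NP$-hardness in $\R^3$ for \emph{squared} Euclidean distances. To our knowledge, for the Euclidean distance itself and any fixed $D\ge2$, no hardness result, polynomial exact algorithm or fully polynomial scheme (FPTAS) was known. Other measures of spread are $\NP$-hard to maximize already in the plane, such as the minimum distance \citep{WK88} and the Solow--Polasky diversity \citep{EPD26}.

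A related problem appears in the work of \citet{BOP21} on locational uncertainty. There, an adversary places each vertex $i$ of a graph in a finite set $\mathcal U_i$ so as to maximize the total length of the edges. The authors observe that, the distance being convex, the adversary gains nothing from using the convex hull of $\mathcal U_i$ (their Remark~1). They exploit this by replacing the norm with linear forms and letting each vertex choose a convex combination of its locations (their Appendix~D). This uncouples the vertices and leads to a compact upper bound. For $w=0$, \DISP{} is the problem faced by this adversary on the complete graph with $k$ vertices and $\mathcal U_i=P$, with the added rule that no site is used twice.

Our formulation has two similar steps, with a linearization that is specific to the plane, and we show that its bound is exact. Because of the added rule, convexity no longer moves the facilities to extreme points of $P$. It does, however, bring the \emph{fractionally used} sites into convex position, and such sites can be rounded along their cyclic order without any loss. Our results are the following.
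\begin{itemize}
\item For every norm on $\R^2$ and all convex rewards, we give a linear program of polynomial size whose value is $\OPT$, together with a rounding procedure that returns an optimal set (Theorem~\ref{thm:exact}).
\item We deduce a polynomial algorithm for the planar problem (Theorem~\ref{thm:time}), which answers the question of \citet{RRT94}. As for Euclidean shortest paths or matchings, exact optimality under the Euclidean norm relies on comparing sums of square roots. Without this primitive, we reach an additive error $2^{-L}$ in time polynomial in $L$ and the input size.
\item We prove that the Euclidean problem with $w=0$ is strongly $\NP$-hard for every fixed $D\ge3$, and has no FPTAS unless $\mathcal P=\NP$ (Proposition~\ref{prop:space}). On the way, we prove strong $\NP$-hardness in the plane for arbitrary rewards (Proposition~\ref{prop:plane}).
\end{itemize}

The negative results come first, in Section~\ref{sec:hard}. Section~\ref{sec:exact}, which can be read independently, solves the planar problem, and Section~\ref{sec:conc} lists some open questions. Two auxiliary lemmas are proved in Appendices~\ref{app:spin} and~\ref{app:ft}.

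\section{Hardness results}
\label{sec:hard}

All distances in this section are Euclidean. We reduce from the computation of the stability number $\stab(G)$ of a planar graph $G=(V,E)$ of maximum degree $3$, which is $\NP$-hard \citep{GJ77}. We let $\nu=|V|$ and assume that $\nu$ exceeds a suitable constant. All constants hidden in $\cO(\cdot)$ and $\Omega(\cdot)$ are independent of $G$.

It is convenient to build instances with real data, in which distinct sites may share a position. A real number counts as constructed if it can be computed up to $2^{-L}$ in time polynomial in $\nu$ and $L$. We say that a constructed instance \emph{encodes} $G$ if its number of sites, its coordinates and its rewards are polynomially bounded in $\nu$, and if we have constructed numbers $C$ and $\Delta\ge\nu^{-\cO(1)}$ such that
\begin{equation}
\label{eq:encode}
|\OPT-C-\Delta\stab(G)|\le\Delta/4.
\end{equation}

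\begin{remark}
\label{rem:round}
Encoding every $G$ proves strong $\NP$-hardness. Indeed, moving each site and each reward by at most $\delta$ changes the value of any set by at most $2n^2\delta$. Take $\delta=\Delta/(24n^2)$. For a polynomially bounded integer $T$, we can move the sites in this way to distinct points of $\frac1T\Z^D$, and the rewards to $\frac1T\Z$, leaving zero rewards unchanged. Then~\eqref{eq:encode} holds with $\Delta/3$ on the right, so $\stab(G)\ge t$ if and only if $\OPT$ exceeds a rational approximation of $C+\Delta(t-\frac12)$. Scaling by $T$ yields polynomially bounded integer data. Since $|\OPT|/\Delta$ is polynomially bounded, an FPTAS would also reveal $\stab(G)$.
\end{remark}

\subsection{Arbitrary rewards in the plane}

The reduction places a tiny regular $2m$-gon around each point of a set $W\subseteq\Z^2$. The rewards force an optimal solution to take every second vertex of each polygon, so each polygon has two possible states. We start with the interaction between two polygons.

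We identify $\R^2$ with $\mathbb C$. For an even integer $m\ge2$, let
$$
b_r=\binom{1/2}{r},\qquad \alpha=-b_{2m}\binom{2m}{m}>0,\qquad \beta=b_m^2,\qquad
K(\xi)=\frac{\alpha\cos(2m\arg\xi)+\beta}{(\alpha+\beta)\,|\xi|^{2m-1}},
$$
and let $\zeta_j=e^{\mathrm i\pi(2j+1)/(2m)}$ for $j=0,\dots,2m-1$. The integer $m$ will be an absolute constant.

\begin{lemma}
\label{lem:multipole}
Let $0<\rho\le1/4$ and $\kappa=2m^2(\alpha+\beta)\rho^{2m}$. Uniformly over $|\xi|\ge1$,
$$
\frac14\sum_{j,l}(-1)^{j+l}\,|\xi+\rho(\zeta_j-\zeta_l)|=\kappa K(\xi)+\cO(\rho^{2m+1}).
$$
\end{lemma}
\begin{proof}
For $|y|=|y'|=1$, the binomial series gives
$$
|\xi+\rho(y-y')|=|\xi|\sum_{r,s\ge0}b_rb_s\,\rho^{r+s}\,\xi^{-r}\,\bar\xi^{-s}\,(y-y')^r(y^{-1}-y'^{-1})^s .
$$
Since $|b_r|\le1$, the terms with $r+s>2m$ contribute $\cO(\rho^{2m+1})$. The term $(r,s)$ is a combination of monomials $y^ty'^{t'}$ with $|t|+|t'|\le r+s$. The sum $\sum_j(-1)^j\zeta_j^t$ vanishes unless $t$ is an odd multiple of $m$, and it equals $\pm2m\mathrm i$ for $t=\pm m$. Hence only four monomials with $r+s\le2m$ survive the summation over $j$ and $l$.

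The monomials $y^my'^m$ and $y^{-m}y'^{-m}$ come from $(r,s)=(2m,0)$ and $(0,2m)$. Together they contribute $4m^2\alpha\rho^{2m}|\xi|(\xi^{-2m}+\bar\xi^{-2m})$. The monomials $y^my'^{-m}$ and $y^{-m}y'^m$ come from $(r,s)=(m,m)$, and each contributes $4m^2\beta\rho^{2m}|\xi|^{1-2m}$. The total is $4\kappa K(\xi)$.
\end{proof}

When $m\equiv2\pmod4$, the function $K$ is positive along the axes and negative along the diagonals. This is enough to simulate the stable set problem, as the next lemma states. Its proof is given in Appendix~\ref{app:spin}.

\begin{lemma}
\label{lem:spin}
There are an even integer $m$ and a constant $\gamma>0$ with the following property. Given $G$, one can construct a set $W\subseteq\Z^2\cap[0,\Lambda]^2$ with $\Lambda=\cO(\nu^2)$ and $|W|=\cO(\nu^3)$, numbers $g_u\in[-1,1]$ for $u\in W$, and a number $\cE_0$, such that the function
$$
\cE(\sigma)=\sum_{\{u,u'\}\subseteq W}K(u-u')\,\sigma_u\sigma_{u'}+\sum_{u\in W}g_u\sigma_u,\qquad\sigma\in\{-1,1\}^W,
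$$
satisfies $|\max_\sigma\cE(\sigma)-\cE_0-2\gamma\stab(G)|\le\gamma/8$.
\end{lemma}

\begin{proposition}
\label{prop:plane}
With arbitrary rewards, \DISP{} is strongly $\NP$-hard in the Euclidean plane. More precisely, every $G$ is encoded by a planar instance that satisfies~\eqref{eq:encode} with $\Delta/8$ on the right.
\end{proposition}
\begin{proof}
Take $m$, $W$ and $g$ from Lemma~\ref{lem:spin}, and let $N=|W|$ and $\rho=\nu^{-14}$. The \emph{polygon} of $u\in W$ consists of the sites $u+\rho\zeta_j$, $j=0,\dots,2m-1$, and its \emph{disc} has center $u$ and radius $\rho$. Let $P$ be the union of the polygons and $k=mN$. The reward of $p\in P$ is
$$
w_p=-\frac12\sum_{q\in P}d(p,q)+w'_p,
$$
where $w'_p=2\kappa g_u$ if $p=u+\rho\zeta_0$, and $w'_p=0$ for all other sites.

We represent a set $S$ of $k$ sites by $z\in\{-\frac12,\frac12\}^P$, with $z_p=\frac12$ exactly when $p\in S$. The entries of $z$ sum to zero. Expanding $f(S)=\sum_{\{p,q\}}(z_p+\frac12)(z_q+\frac12)d(p,q)$ yields
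\begin{equation}
\label{eq:objective}
f(S)+w(S)=-\tfrac14f(P)-Q(z)+w'(S),\qquad\text{where}\quad Q(z)=-\sum_{\{p,q\}\subseteq P}z_pz_q\,d(p,q).
\end{equation}
We use the classical expression of $Q$ as a discrepancy \citep[see][]{Alexander90}. Give the half-planes $H=\{y: y_1\cos\theta+y_2\sin\theta>t\}$, with $\theta\in[0,\pi)$ and $t\in\R$, the measure $\mathrm dH=\frac12\,\mathrm d\theta\,\mathrm dt$. The half-planes that contain exactly one of $p$ and $q$ have measure $d(p,q)$. With $z(H)=\sum_{p\in P\cap H}z_p$, we get
$$
Q(z)=-\int z(H)\,z(\R^2\setminus H)\,\mathrm dH=\int z(H)^2\,\mathrm dH.
$$

We call $z$ \emph{alternating} if there is $\sigma\in\{-1,1\}^W$ such that the entry of $u+\rho\zeta_j$ is $\sigma_u(-1)^j/2$ for all $u$ and $j$. We first show that every optimal $z$ is alternating. Fix an alternating $z^\circ$. A half-plane meets a polygon in consecutive vertices, so each polygon contributes $0$ or $\pm\frac12$ to $z^\circ(H)$. It contributes $0$ if the boundary of $H$ misses its disc. The half-planes whose boundary meets some disc have measure $\cO(\rho N)$, so $Q(z^\circ)=\cO(\rho N^3)=\cO(\nu^{-5})$. Let now $z$ be non-alternating.

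Suppose that the sum of $z$ over some polygon is nonzero. This sum is an integer. Let $u$ be the lexicographically last point of $W$ whose polygon has a nonzero sum. For $\tan\theta\in[\frac1{3\Lambda},\frac1{2\Lambda}]$, the projection in direction $\theta$ orders $W$ lexicographically, with gaps of at least $\cos\theta/(3\Lambda)$. These gaps are much larger than $\rho$. Thus the half-planes that contain the discs of $u$ and of its successors, and miss all other discs, have measure $\Omega(\Lambda^{-2})$. They satisfy $z(H)^2\ge1$, so $Q(z)=\Omega(\nu^{-4})$.

Suppose instead that $z$ sums to zero over every polygon. If the boundary of $H$ meets no disc, then $z(H)=z^\circ(H)=0$. If it meets exactly one disc, then $z(H)$ and $z^\circ(H)$ are sums over the same consecutive vertices of one polygon. In that case $z(H)^2\ge z^\circ(H)^2$, because $|z^\circ(H)|$ is as small as the parity of the number of these vertices allows. Moreover, some polygon has two consecutive vertices with the same entry in $z$. The half-planes whose boundary separates these two vertices from the rest of their polygon have measure $\Omega(\rho)$. If such a boundary meets no other disc, then $z(H)^2=1$ and $z^\circ(H)=0$. Finally, a boundary that meets two given discs has both $\theta$ and $t$ confined to sets of length $\cO(\rho)$. So the half-planes whose boundary meets several discs have measure $\cO(\rho^2N^2)$, and they satisfy $z^\circ(H)^2\le N^2$. Altogether,
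$$
Q(z)-Q(z^\circ)\ge\Omega(\rho)-\cO(\rho^2N^4)=\Omega(\rho).
$$

In both cases $Q(z)-Q(z^\circ)=\Omega(\rho)$, while $|w'(S)|=\cO(\rho^{2m}N)=o(\rho)$ for every $S$. By~\eqref{eq:objective}, $z$ is not optimal.

It remains to evaluate an alternating solution $S$ with signs $\sigma$. The pairs inside a polygon contribute to $Q$ an amount that does not depend on $\sigma$, and $w'(S)=\kappa\sum_ug_u(1+\sigma_u)$. Lemma~\ref{lem:multipole} therefore gives
$$
f(S)+w(S)=C_0+\kappa\,\cE(\sigma)+\cO(\rho^{2m+1}N^2)
$$
for an explicit number $C_0$ independent of $\sigma$. The error term is $o(\kappa)$. The result follows from Lemma~\ref{lem:spin} and Remark~\ref{rem:round}, with $C=C_0+\kappa\cE_0$ and $\Delta=2\gamma\kappa$.
\end{proof}

\subsection{No rewards in dimension three}

We next remove the rewards. Many copies of four distant sites create a steep potential, in which a small change of height has the effect of a reward.

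\begin{proposition}
\label{prop:space}
For every fixed $D\ge3$, Euclidean \DISP{} with $w=0$ is strongly $\NP$-hard, and it has no FPTAS unless $\mathcal P=\NP$.
\end{proposition}
\begin{proof}
By Remark~\ref{rem:round}, it suffices to encode $G$ in $\R^3$ without rewards. Let $(P,k,w)$, $C$ and $\Delta$ be given by Proposition~\ref{prop:plane}. Let $B\ge\nu$ be a polynomially bounded integer that is at least $|P|$, $1/\Delta$, and every $\|p\|$ and $|w_p|$. Set $M=B^6$.

The four \emph{anchors} are $(\pm1,0,0)$ and $(0,\pm1,0)$. For $(y,t)\in\R^2\times\R$, let $\Phi(y,t)$ be the sum of the distances from $(y,t)$ to the anchors. Then $\Phi$ equals $2+2\sqrt2>4.8$ at each anchor, and $\Phi(0,\frac14)=\sqrt{17}<4.2$. Near $(0,\frac14)$, the function $\Phi$ is smooth, is even in $y$, and has a positive derivative in $t$. The implicit function theorem provides a smooth function $t(y,s)$ near $(0,0)$, even in $y$, such that
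$$
\Phi(y,t(y,s))=\sqrt{17}+s,\qquad t(y,s)=\tfrac14+\cO(\|y\|^2+|s|).
$$
Its values can be computed by bisection. We lift each $p\in P$ to $\hat p=\big(p/M,\ t(p/M,w_p/M^2)\big)$, so that
\begin{equation}
\label{eq:lift}
M\Phi(\hat p)=M\sqrt{17}+\frac{w_p}{M},\qquad d(\hat p,\hat q)=\frac{d(p,q)}{M}+\cO\Big(\frac{B^2}{M^2}\Big).
\end{equation}
The new instance consists of the lifted sites and $M$ copies of each anchor, and it asks for $4M+k$ sites.

We claim that every optimal solution contains all copies of the anchors. Suppose that a solution $\hat S$ misses a copy of the anchor $a$. Then it contains a lifted site $\hat p$, and it misses at most $|P|$ copies in total. Thus $\hat S\setminus\{\hat p\}$ differs from the family of all copies by at most $2B$ sites. As $d(a,\hat p)\le2$, replacing $\hat p$ by the missing copy increases the objective by
$$
\sum_{y\in\hat S\setminus\{\hat p\}}\big(d(a,y)-d(\hat p,y)\big)\ \ge\ M\big(\Phi(a)-\Phi(\hat p)\big)-4B\ \ge\ \frac M2-4B\ >\ 0,
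$$
which proves the claim.

Let $C_1$ be the total pairwise distance among the copies. By~\eqref{eq:lift}, the solution made of all copies and of the lift of a set $S$ of $k$ sites has value
$$
C_1+kM\sqrt{17}+\frac{f(S)+w(S)}{M}+\cO\Big(\frac{B^4}{M^2}\Big).
$$
The error term is $o(\Delta/M)$. Hence~\eqref{eq:encode} holds with $C_1+kM\sqrt{17}+C/M$ and $\Delta/M$ in place of $C$ and $\Delta$.
\end{proof}

\section{Exact solution in the plane}
\label{sec:exact}

From now on, $P\subseteq\R^2$, the norm is arbitrary, and the rewards are convex. We linearize the norm in Section~\ref{sec:lin}, derive a linear relaxation in Section~\ref{sec:lp}, and prove that it is exact in Section~\ref{sec:rounding}. Section~\ref{sec:time} deals with the running time.

\subsection{Linearization of the norm}
\label{sec:lin}

Every planar norm is a limit of sums of absolute values of linear forms \citep[see][]{Bolker69}. We need a finite and explicit version of this classical fact.

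\begin{lemma}
\label{lem:forms}
There are $h\le\binom n2$ linear forms $\ell_1,\dots,\ell_h$ on $\R^2$ and coefficients $c_1,\dots,c_h\ge0$ such that
\begin{equation}
\label{eq:forms}
d(p,q)=\sum_{j=1}^hc_j\,|\ell_j(p)-\ell_j(q)|,\qquad\forall p,q\in P.
\end{equation}
If $P\subseteq\Q^2$, one can compute in polynomial time rational forms $\ell_j$ and an expression of each $c_j$ as a rational linear combination of the distances between sites.
\end{lemma}
\begin{proof}
We may assume that the sites have distinct first coordinates. Indeed, this holds after the change of coordinates $(y_1,y_2)\mapsto(y_1+ty_2,y_2)$ for some $t\in\{0,\dots,n^2\}$. Let $s_1<\dots<s_h$ be the slopes of the lines through two sites, and $\varphi_j=\|(1,s_j)\|$. If $p-q$ has slope $s_j$, then $d(p,q)=\varphi_j|p_1-q_1|$. When $h=1$, we take $\ell_1(y)=y_1$ and $c_1=\varphi_1$. Otherwise, we define
$$
\delta_j=\frac{\varphi_{j+1}-\varphi_j}{s_{j+1}-s_j}\quad(1\le j<h),\qquad
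\delta_h=-\delta_0=\frac{\varphi_1+\varphi_h}{s_h-s_1},\qquad
c_j=\frac{\delta_j-\delta_{j-1}}2\quad(1\le j\le h).
$$
The convexity of $s\mapsto\|(1,s)\|$ gives $\delta_1\le\dots\le\delta_{h-1}$. The triangle inequality gives $|\delta_j|\le\|(0,1)\|\le\delta_h$ for $1\le j<h$. Hence $c\ge0$.

The function $\chi(s)=\sum_jc_j|s-s_j|$ has slope $\delta_j$ on $[s_j,s_{j+1}]$, so $\chi(s_j)-\varphi_j$ does not depend on $j$. Since $\chi(s_1)+\chi(s_h)=(s_h-s_1)\delta_h=\varphi_1+\varphi_h$, this difference is zero. Multiplying $\varphi_j=\chi(s_j)$ by $|p_1-q_1|$ gives~\eqref{eq:forms} with $\ell_j(y)=y_2-s_jy_1$.
\end{proof}

In Sections~\ref{sec:lp} and~\ref{sec:rounding}, the only property of $d$ that we use is that it has the form~\eqref{eq:forms} with $c\ge0$.

\subsection{Compact formulation}
\label{sec:lp}

Real numbers $t_1\le\dots\le t_k$ satisfy
\begin{equation}
\label{eq:ranks}
\sum_{r<r'}|t_r-t_{r'}|=\sum_{r=1}^k(2r-k-1)\,t_r.
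\end{equation}
So $f$ becomes linear once we know, for each $j$ and $r$, the location $u_{jr}$ of the facility that has rank $r$ with respect to $\ell_j$. In the spirit of \citet{BOP21}, we let $u_{jr}$ be any convex combination of the sites. The different forms are tied together only through the total use $x_p$ of each site $p$. This leads to the linear program
\begin{align}
\max\quad&\sum_{j=1}^hc_j\sum_{r=1}^k(2r-k-1)\,\ell_j(u_{jr})+\sum_{p\in P}w_px_p\tag{LP}\label{eq:lp}\\
\mbox{s.t.}\quad&u_{jr}=\sum_{p\in P}\lambda_{jr}^p\,p,\quad\sum_{p\in P}\lambda_{jr}^p=1,\qquad\forall j\in[h],\ r\in[k]\nonumber\\
&\sum_{r=1}^k\lambda_{jr}^p=x_p,\qquad\forall j\in[h],\ p\in P\nonumber\\
&\lambda\ge0,\quad x\in[0,1]^P.\nonumber
\end{align}
It has $\cO(n^3k)$ variables. Writing $x(A)=\sum_{p\in A}x_p$, every feasible solution satisfies $x(P)=k$.

To analyze~\eqref{eq:lp}, let $\psi:[0,k]\to\R$ be the function that equals $i(k-i)$ at each integer $i$ and is affine between consecutive integers. Let $H_{jt}=\{p\in P:\ell_j(p)>t\}$. For $x\in[0,1]^P$ with $x(P)=k$, we define
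$$
F(x)=\sum_{j=1}^hc_j\int_\R\psi\big(x(H_{jt})\big)\,\mathrm dt+\sum_{p\in P}w_px_p.
$$
The integrals are finite because $\psi(0)=\psi(k)=0$. If $S$ is a set of $k$ sites, then $\psi(|S\cap H_{jt}|)$ counts the pairs of $S$ that have exactly one element in $H_{jt}$. By~\eqref{eq:forms}, the incidence vector $\mathbf 1_S$ therefore satisfies
\begin{equation}
\label{eq:integral}
F(\mathbf 1_S)=f(S)+w(S).
\end{equation}

\begin{lemma}
\label{lem:sandwich}
The optimal value of~\eqref{eq:lp} is at least $\OPT$. Every feasible solution $(x,\lambda,u)$ has value at most $F(x)$.
\end{lemma}
\begin{proof}
Given a set $S$ of $k$ sites, take $x=\mathbf 1_S$. For each $j$, list the sites of $S$ as $u_{j1},\dots,u_{jk}$ by nondecreasing value of $\ell_j$, and let $\lambda$ be the corresponding binary vector. By~\eqref{eq:forms} and~\eqref{eq:ranks}, this feasible solution has value $f(S)+w(S)$.

For the second statement, fix $j$. Let $t_0=\min_{p\in P}\ell_j(p)$ and $y_r(t)=\sum_{p\in H_{jt}}\lambda_{jr}^p$, so that $\ell_j(u_{jr})=t_0+\int_{t_0}^\infty y_r(t)\,\mathrm dt$. The weights $2r-k-1$ sum to zero, hence
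$$
\sum_{r=1}^k(2r-k-1)\,\ell_j(u_{jr})=\int_{t_0}^\infty\sum_{r=1}^k(2r-k-1)\,y_r(t)\,\mathrm dt.
$$
We have $y_r(t)\in[0,1]$ and $\sum_ry_r(t)=x(H_{jt})$. Under these constraints, the integrand is largest when the highest ranks are filled first. The $i$ largest weights sum to $i(k-i)$, so the integrand is at most $\psi(x(H_{jt}))$. We conclude by multiplying by $c_j\ge0$ and summing over $j$.
\end{proof}

\begin{remark}
Replacing $\psi(t)$ by the larger function $t(k-t)$ turns $F(x)$ into $\sum_{\{p,q\}}d(p,q)x_px_q+\sum_pw_px_p$. This is the concave quadratic relaxation of \citet{CEZ16}, which~\eqref{eq:lp} therefore strengthens. The quadratic relaxation is not exact: for a unit equilateral triangle, $k=2$ and $w=0$, its value is $4/3$.
\end{remark}

\subsection{Rounding algorithm}
\label{sec:rounding}

We call a site $p$ \emph{fractional} if $0<x_p<1$. A set of points is in \emph{convex position} if none of them lies in the convex hull of the others. The first step of the rounding moves mass outwards while keeping every location $u_{jr}$ fixed.

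\begin{lemma}
\label{lem:spread}
Any feasible solution of~\eqref{eq:lp} can be transformed, in at most $n$ steps and without decreasing its value, into a feasible solution whose fractional sites are in convex position.
\end{lemma}
\begin{proof}
Suppose that a fractional site $p$ lies in the convex hull of the other fractional sites. By Carath\'eodory's theorem, $p=\sum_{q\in A}\mu_qq$ for a set $A$ of at most three other fractional sites, with $\mu_q>0$ and $\sum_{q\in A}\mu_q=1$. Let $\varepsilon=\min\{x_p,\ \min_{q\in A}(1-x_q)/\mu_q\}$. We define
\begin{equation}
\label{eq:spread}
\tilde x_p=x_p-\varepsilon,\qquad\tilde x_q=x_q+\varepsilon\mu_q\quad(q\in A),
\end{equation}
and, for all $j$ and $r$,
$$
\tilde\lambda_{jr}^p=\Big(1-\frac\varepsilon{x_p}\Big)\lambda_{jr}^p,\qquad
\tilde\lambda_{jr}^q=\lambda_{jr}^q+\frac{\varepsilon\mu_q}{x_p}\,\lambda_{jr}^p\quad(q\in A).
$$
All other entries are unchanged. The choice of $\varepsilon$ ensures $\tilde\lambda\ge0$ and $\tilde x\in[0,1]^P$, and summing $\tilde\lambda$ over $r$ gives $\tilde x$. Since $\sum_q\mu_q=1$ and $\sum_q\mu_qq=p$, each $\tilde\lambda_{jr}$ is a convex combination that describes the same point $u_{jr}$ as $\lambda_{jr}$. Hence $(\tilde x,\tilde\lambda,u)$ is feasible. Its value exceeds that of $(x,\lambda,u)$ by $\varepsilon(\sum_q\mu_qw_q-w_p)$, which is nonnegative because the rewards are convex. Only fractional sites were modified, and at least one of them is no longer fractional.
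\end{proof}

The second step is systematic sampling \citep{Madow49}, a rounding also used by \citet{BOR80} for matrices with circular ones. Let $q_1,\dots,q_a$ be the fractional sites, assumed in convex position and listed in their cyclic order around their convex hull. Let $X_i=x_{q_1}+\dots+x_{q_i}$ and $X_0=0$. The number $X_a$ is an integer since $x(P)=k$. For $\tau\in[0,1)$, we define
\begin{equation}
\label{eq:sampling}
S_\tau=\{p\in P:x_p=1\}\ \cup\ \{q_i:\lfloor X_i+\tau\rfloor>\lfloor X_{i-1}+\tau\rfloor\}.
\end{equation}

\begin{lemma}
\label{lem:sampling}
If the fractional sites are in convex position, then $|S_\tau|=k$ for every $\tau$, and
$$
\int_0^1\big(f(S_\tau)+w(S_\tau)\big)\,\mathrm d\tau=F(x).
$$
\end{lemma}
\begin{proof}
Each difference $\lfloor X_i+\tau\rfloor-\lfloor X_{i-1}+\tau\rfloor$ is $0$ or $1$. For an interval $A=\{q_{i+1},\dots,q_{i'}\}$, we thus have $|S_\tau\cap A|=\lfloor X_{i'}+\tau\rfloor-\lfloor X_i+\tau\rfloor$. In particular, $S_\tau$ contains exactly $X_a$ fractional sites, so $|S_\tau|=k$. Using $\int_0^1\lfloor X+\tau\rfloor\,\mathrm d\tau=X$, we also obtain
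\begin{equation}
\label{eq:balanced}
|S_\tau\cap A|\in\{\lfloor x(A)\rfloor,\lceil x(A)\rceil\}\ \text{ for all }\tau,\qquad\text{and}\qquad\int_0^1|S_\tau\cap A|\,\mathrm d\tau=x(A).
\end{equation}
Property~\eqref{eq:balanced} is preserved when $A$ is replaced by its complement in $\{q_1,\dots,q_a\}$, and when non-fractional sites are added to $A$. A half-plane meets a set in convex position in a cyclic interval, that is, in an interval or the complement of one. Hence~\eqref{eq:balanced} holds for every set $H_{jt}$. As $\psi$ is affine between consecutive integers,
$$
\int_0^1\psi\big(|S_\tau\cap H_{jt}|\big)\,\mathrm d\tau=\psi\big(x(H_{jt})\big),\qquad\forall j,t.
$$
Applying~\eqref{eq:balanced} to single sites gives $\int_0^1w(S_\tau)\,\mathrm d\tau=\sum_pw_px_p$. Therefore $\int_0^1F(\mathbf 1_{S_\tau})\,\mathrm d\tau=F(x)$, and~\eqref{eq:integral} completes the proof.
\end{proof}

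Algorithm~\ref{algo:main} combines the two steps.

\begin{algorithm}[ht]
\DontPrintSemicolon
Let $(x,\lambda,u)$ be an optimal solution of~\eqref{eq:lp}\;
\While{the fractional sites are not in convex position}{
Replace $x$ by the vector $\tilde x$ of~\eqref{eq:spread}\;
}
\textbf{return} the set $S_0$ defined by~\eqref{eq:sampling} for $\tau=0$
\caption{Exact algorithm for planar \DISP}
\label{algo:main}
\end{algorithm}

\begin{theorem}
\label{thm:exact}
Let $P\subseteq\R^2$, let $d$ have the form~\eqref{eq:forms} with $c\ge0$, and let the rewards be convex. Then the optimal value of~\eqref{eq:lp} equals $\OPT$, and Algorithm~\ref{algo:main} returns an optimal solution of \DISP.
\end{theorem}
\begin{proof}
Let $z^*$ be the optimal value of~\eqref{eq:lp}. By Lemma~\ref{lem:spread}, the final vector $x$ belongs to an optimal solution of~\eqref{eq:lp}. Lemmas~\ref{lem:sandwich} and~\ref{lem:sampling} give
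$$
\OPT\le z^*\le F(x)=\int_0^1\big(f(S_\tau)+w(S_\tau)\big)\,\mathrm d\tau\le\OPT.
$$
So $z^*=\OPT$, and $S_\tau$ is optimal for almost every $\tau$. The floor function is right-continuous, so $S_\tau=S_0$ for all small $\tau>0$. Thus $S_0$ is optimal.
\end{proof}

\begin{remark}
The proof extends to the case where each site may be used several times, within given integer bounds. One calls $p$ fractional when $x_p\notin\Z$, stops the move~\eqref{eq:spread} as soon as an entry becomes an integer, and samples the fractional parts of $x$. Without bounds, this solves the planar adversarial problem of \citet{BOP21} on complete graphs with identical uncertainty sets.
\end{remark}

\subsection{Running time}
\label{sec:time}

Distances between rational sites may be irrational, so even choosing the better of two given sets requires a primitive. A \emph{comparison} takes integers $z_0$ and $z_{pq}$, written in binary, and returns the sign of $z_0+\sum_{\{p,q\}\subseteq P}z_{pq}\,d(p,q)$. For the Euclidean norm, this is the sum-of-square-roots problem. It is trivial on a real RAM, but is not known to be polynomial on a Turing machine.

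Comparisons allow us to replace $c$ by an equivalent integer vector. The next lemma is the preprocessing of \citet{FT87}, run with an oracle. Appendix~\ref{app:ft} checks that the oracle suffices.

\begin{lemma}
\label{lem:ft}
Let $c\in\R^h$ be given by an oracle that returns $\sign(z^Tc)$ for $z\in\Z^h$, and let $N$ be a positive integer. In time polynomial in $h$ and $\log N$, one can compute $\tilde c\in\Z^h$ such that $\sign(z^T\tilde c)=\sign(z^Tc)$ for all $z\in\Z^h$ with $\|z\|_1\le N$.
\end{lemma}

\begin{theorem}
\label{thm:time}
Consider \DISP{} with $P\subseteq\Q^2$ and rational convex rewards, where $k$ is part of the input.
\begin{enumerate}
\item[(i)] For every norm, an optimal solution can be computed in polynomial time with polynomially many comparisons. In particular, the problem is polynomial on a real RAM for the Euclidean norm, and on a Turing machine for the $L_1$ and $L_\infty$ norms.
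\item[(ii)] For the Euclidean norm and any integer $L\ge1$, a Turing machine computes a solution of value at least $\OPT-2^{-L}$ in time polynomial in $L$ and the input size.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume first that $c$ is rational and known. Then~\eqref{eq:lp} is solved in polynomial time. Each of the at most $n$ moves~\eqref{eq:spread} is found by enumerating quadruples of sites. Its coefficients $\mu_q$ depend only on the sites, so the move multiplies a common denominator of $x$ by an integer of polynomial size. Hence Algorithm~\ref{algo:main} runs in polynomial time.

In general, let $f_j(S)=\sum_{\{p,q\}\subseteq S}|\ell_j(p)-\ell_j(q)|$. The value of $S$ is the scalar product of $(c_1,\dots,c_h,1)$ with $\phi(S)=(f_1(S),\dots,f_h(S),w(S))$.

For (i), we compute positive integers $T$ and $N$ of polynomial size such that every $T\phi(S)$ is an integer vector of $1$-norm at most $N/2$. By Lemma~\ref{lem:forms}, comparisons provide a sign oracle for $(c_1,\dots,c_h,1)$. Let $\tilde c\in\Z^{h+1}$ be the output of Lemma~\ref{lem:ft} for this vector. Taking unit vectors for $z$ shows that $\tilde c\ge0$. Taking $z=T(\phi(S)-\phi(S'))$ shows that the instance with coefficients $\tilde c_1,\dots,\tilde c_h$ and convex rewards $\tilde c_{h+1}w$ ranks all sets as the original one does. By Theorem~\ref{thm:exact}, Algorithm~\ref{algo:main} solves this rational instance.

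For (ii), we approximate the distances to obtain rationals $\tilde c_j\ge0$ with $\sum_j|\tilde c_j-c_j|\,f_j(P)\le2^{-L-1}$. Replacing $c$ by $\tilde c$ changes the value of each set by at most $2^{-L-1}$, and Algorithm~\ref{algo:main} solves the modified instance exactly.
\end{proof}

\section{Concluding remarks}
\label{sec:conc}

We have located the boundary of tractability for Euclidean max-sum dispersion between dimensions two and three. The convexity argument of Lemma~\ref{lem:spread} is valid in every dimension. What is special about the plane is that points in convex position have a cyclic order in which every half-plane is an interval. Proposition~\ref{prop:plane} shows that planarity alone is not enough, since the problem becomes hard once the rewards are no longer convex.

Our study is purely theoretical. We have not tested formulation~\eqref{eq:lp} numerically, and a faster combinatorial algorithm would be welcome. We also leave open the complexity of the rectilinear problem in fixed dimension $D\ge3$, because our reduction relies on the smoothness of the Euclidean norm.

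\appendix

\section{Simulating stable sets on the integer lattice}
\label{app:spin}

We prove Lemma~\ref{lem:spin}. The passage from planar stable sets to signs in an external field follows \citet{Barahona82}. The additional work is needed because $K$ couples all pairs of points.

\subsection{Choice of the constants}

Let $\omega(t)=25\sum_{\xi\in\Z^2,\,|\xi|\ge t}|\xi|^{3-2m}$ and $\gamma=2^{-m-2}$. As $m$ grows, $\omega(\sqrt2)$ and $2^m\omega(2)$ tend to zero by dominated convergence. Moreover, $\beta\le1$, and $\alpha$ tends to infinity because $|b_{2m}|=\Theta(m^{-3/2})$. We can thus fix $m\ge6$ with $m\equiv2\pmod4$ such that
$$
\alpha\ge3\beta,\qquad\omega(\sqrt2)\le\tfrac18,\qquad\omega(2)\le\gamma.
$$
Every nonzero $\xi\in\Z^2$ satisfies $|K(\xi)|\le|\xi|^{1-2m}$. If $|\xi|=1$, then $K(\xi)=1$. If $|\xi|=\sqrt2$, then $\cos(2m\arg\xi)=-1$, so $K(\xi)\le-\frac12\,2^{1/2-m}\le-2\gamma$.

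\subsection{Construction of the set $W$}

A planar graph of maximum degree at most $4$ can be drawn in polynomial time in a square grid of side $\cO(\nu)$, with its vertices at distinct grid points and its edges as internally disjoint grid paths \citep{Valiant81,TT89}. We draw $G$ in this way and scale the drawing by $4\nu$. Each unit segment of the drawing becomes a \emph{long segment} of length $4\nu$.

We start from all integer points of the scaled drawing. For each $e\in E$, we then modify one long segment of the path of $e$. In coordinates where this segment is horizontal with midpoint $(0,0)$, we delete $(1,0)$ and $(2,0)$, and we add $(1,1)$, $(2,1)$ and $(3,1)$. The pair $\{(0,0),(1,1)\}$ is the \emph{contact} of $e$. The resulting set is $W$. It has $\cO(\nu^3)$ points and, after a translation, lies in $[0,\Lambda]^2$ with $\Lambda=\cO(\nu^2)$.

A \emph{link} is a pair of points of $W$ at distance $1$. The links split $W$ into connected components $W_v$, $v\in V$, where $W_v$ contains the position $r_v$ of $v$. The contact of $e=\{v,v'\}$ joins $W_v$ and $W_{v'}$. Any other two points in different components are at distance at least $2$.

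A pair $\{u,u'\}\subseteq W$ is \emph{near} if $|u-u'|<\nu$, and \emph{far} otherwise. Since $m\ge6$, the sum of $|K|$ over the far pairs is at most
\begin{equation}
\label{eq:far}
|W|^2\,\nu^{1-2m}=\cO(\nu^{-5})\le\gamma/8.
\end{equation}

Every near pair $\{u,u'\}$ is joined by a \emph{route} of at most $2|u-u'|$ steps, all of which are links except for at most one contact. To see this, note that disjoint long segments are at distance at least $4\nu$. So $u$ and $u'$ come from the same long segment or from two long segments with a common end. In the first case, we follow the segment, which takes at most $|u-u'|+1$ steps. In the second case, both points are within distance $\nu+2$ of the common end, hence away from the modifications. We then pass through this end, which takes at most $\sqrt2\,|u-u'|$ steps.

Fix a link or a contact, and a vector $\xi$. If the route of $\{u,u+\xi\}$ uses this step, then $u$ is within $L_\infty$-distance $2|\xi|$ of a fixed endpoint of the step. This leaves at most $(4|\xi|+1)^2\le25|\xi|^2$ choices for $u$. We obtain the following bound.
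\begin{itemize}
\item[($*$)] The sum of $|K|$ over the near pairs at distance at least $t$ whose route uses a given step is at most $\omega(t)$.
\end{itemize}

For $e=\{v,v'\}\in E$, let $J_e$ be the sum of $K$ over the near pairs with one point in $W_v$ and the other in $W_{v'}$. These are the near pairs whose route uses the contact of $e$. Every near pair that meets two components is counted in exactly one $J_e$. By~($*$),
$$
|J_e|\le\omega(\sqrt2)\le\tfrac18\qquad\text{and}\qquad J_e\le-2\gamma+\omega(2)\le-\gamma.
$$
We set $g_{r_v}=\gamma+\sum_{e\ni v}J_e\in[-1,1]$ for each $v\in V$, and $g_u=0$ for all other points.

\subsection{Optimal signs}

We first show that every maximizer of $\cE$ is constant on each component. Suppose that $\sigma$ has $a\ge1$ \emph{broken} links, meaning links whose endpoints have opposite signs. Let $\sigma'$ be equal to $\sigma_{r_v}$ on the whole of $W_v$, for each $v$. Passing from $\sigma$ to $\sigma'$ leaves the linear part of $\cE$ unchanged, and it affects the pairs as follows.
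\begin{itemize}
\item The links gain $2a$.
\item Any other near pair inside a component is affected only if its route uses a broken link. By~($*$), these pairs lose at most $2a\,\omega(\sqrt2)\le a/4$.
\item At most $a$ components change, and each has at most three contacts. By~($*$), the near pairs between components lose at most $6a\,\omega(\sqrt2)\le3a/4$.
\item By~\eqref{eq:far}, the far pairs lose at most $\gamma/4$.
\end{itemize}
Hence $\cE(\sigma')-\cE(\sigma)\ge a-\gamma/4>0$.

Let now $\sigma$ take the value $s_v$ on $W_v$, and let $I=\{v\in V:s_v=1\}$. Let $A$ be the sum of $K$ over the near pairs inside components, and $\cE_0=A-\sum_eJ_e-\gamma\nu$. By~\eqref{eq:far}, $\cE(\sigma)$ is within $\gamma/8$ of
$$
A+\sum_{e=\{v,v'\}\in E}J_e\,(s_vs_{v'}+s_v+s_{v'})+\gamma\sum_{v\in V}s_v\ =\ \cE_0+2\gamma|I|+4\sum_{e\subseteq I}J_e.
$$
If $I$ contains an edge, then removing one of its endpoints from $I$ increases the right-hand side by at least $4\gamma-2\gamma>0$. The maximum of the right-hand side is therefore attained at a stable set, and it equals $\cE_0+2\gamma\stab(G)$. This proves Lemma~\ref{lem:spin}.\qed

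\section{Computing integer coefficients from comparisons}
\label{app:ft}

We prove Lemma~\ref{lem:ft} by following \citet{FT87}. We use the simultaneous approximation algorithm of \citet{LLL82}. Given $y\in\Q^h$ and a rational $\varepsilon\in(0,1)$, it finds in polynomial time an integer $q$ and a vector $v\in\Z^h$ such that $\|qy-v\|_\infty\le\varepsilon$ and $1\le q\le\bar q$, where $\bar q=2^{h^2}\varepsilon^{-h}$. We take $\varepsilon=1/(4N)$.

If $c=0$, we return $0$. Otherwise, the oracle gives an index $i$ with $|c_i|=\|c\|_\infty$, and the sign of $c_i$. By bisection, it also gives $y\in\Q^h$ with $\|y-c/|c_i|\,\|_\infty\le\varepsilon/\bar q$. We compute $q$ and $v$ for this vector $y$, and define $c'=qc-|c_i|v$. Then
$$
\|c'\|_\infty\le2\varepsilon|c_i|=\frac{|c_i|}{2N}.
$$
If $j=i$ or $c_j=0$, then $c'_j/|c_i|$ is an integer of absolute value at most $\frac12$, so $c'_j=0$. Thus $c'$ has a smaller support than $c$. It is the image of $c$ under a known integer matrix with entries $\cO(\bar q)$, so the oracle for $c$ provides an oracle for $c'$. We compute $\tilde c'$ recursively and return
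$$
\tilde c=\big(N\|\tilde c'\|_\infty+1\big)\,v+\tilde c'.
$$

Let $z\in\Z^h$ with $\|z\|_1\le N$. We have $q\,z^Tc=|c_i|\,z^Tv+z^Tc'$ and $|z^Tc'|\le|c_i|/2$. If the integer $z^Tv$ is nonzero, then both $z^Tc$ and $z^T\tilde c$ have its sign. Otherwise, they have the signs of $z^Tc'$ and $z^T\tilde c'$, which agree by induction. The recursion has depth at most $h$, and each level adds $\cO(\log(hN\bar q))$ bits to the queries and to the output. The running time is therefore polynomial.\qed

\end{document}
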